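\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{\bf Non-backtracking spectral radii of bounded-degree graphs and growth rates in a fixed free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth rates of the nontrivial finitely generated subgroups of the free group $F_r$ are the non-backtracking spectral radii of the finite graphs with degrees between $2$ and $2r$. Louvaris, Wise and Yehuda proved that these numbers are dense in $[1,2r-1]$. Kwon asked, in the setting of biregular trees, exactly which algebraic numbers occur. We answer this question for every regular tree. Let $q\ge2$, and let $\lambda>1$ be such that $\lambda^2$ is a Perron number. We prove that $\lambda$ is the non-backtracking spectral radius of a graph of maximum degree at most $q+1$ if and only if $\lambda\le q$, all conjugates of $\lambda$ have modulus greater than $1$, all nonreal conjugates have modulus less than $\sqrt q$, and
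$$\operatorname{lcm}(1,2,\ldots,q)/\lambda\quad\text{is an algebraic integer.}$$
All other radii greater than $1$ are roots of these. In particular, it is decidable whether a given algebraic number is the growth rate of a finitely generated subgroup of $F_r$. The proof builds the graph from a prescribed Perron vector. Its main tool is an approximation theorem for a tree recursion, which holds simultaneously at real, complex and $p$-adic places.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have loops and parallel edges. A \emph{core} is a connected graph of minimum degree at least $2$. Each edge gives two opposite arcs $e$ and $\bar e$. The non-backtracking matrix $B(G)$ of Hashimoto~\cite{Hashimoto} acts on functions on arcs: $(B(G)f)(e)$ is the sum of $f(e')$ over all arcs $e'\ne\bar e$ that end where $e$ begins. Its spectral radius is denoted by $\rho(G)$. For an integer $q\ge2$, put
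$$\cR_q=\{\rho(G):G\text{ is a core of maximum degree at most }q+1\}.$$
A \emph{Perron number} is a real algebraic integer greater than $1$ that exceeds the moduli of all its other conjugates.

An inverse spectral problem asks which numbers arise as eigenvalues in a given combinatorial class. Lind~\cite{Lind} showed that every Perron number is the spectral radius of a primitive nonnegative integer matrix, and Thurston~\cite{Thurston} obtained analogues for interval maps and free group automorphisms. Estes~\cite{Estes} proved that every totally real algebraic integer is an adjacency eigenvalue of a graph, and Salez~\cite{Salez} proved that trees suffice. None of these graph constructions keeps the degrees below a bound fixed in advance.

In group theory such a bound is part of the question. The \emph{growth rate} of a subgroup $H$ of the free group $F_r$ is
$$\limsup_{n\to\infty}\bigl|\{h\in H:|h|\le n\}\bigr|^{1/n},$$
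where $|h|$ is the word length in a fixed basis of $F_r$. By the correspondence of Stallings~\cite{Stallings}, the growth rates of nontrivial finitely generated subgroups form the set $\cR_{2r-1}$. The closure of this set is known.

\begin{theorem}[Louvaris--Wise--Yehuda~\cite{LWY}]\label{thm:LWY}
For $r\ge2$, the growth rates of finitely generated subgroups of $F_r$ are dense in $[1,2r-1]$.
\end{theorem}

This does not tell us whether any particular number occurs. Kwon~\cite{Kwon} studied the corresponding sets for biregular trees and gave a finite membership test for cores of cycle rank two. He posed the case of arbitrary cycle rank as the unrestricted Hashimoto inverse problem. For the $(q+1)$-regular tree it reads as follows.

\begin{problem}[{Kwon~\cite[Section~5.1]{Kwon}}]\label{prob}
Characterize the algebraic integers that belong to $\cR_q$.
\end{problem}

Kwon works with bipartite cores. This does not change $\cR_q$, because every core has a finite simple bipartite cover and finite covers preserve $\rho$. We solve Problem~\ref{prob} for every $q$. Biregular trees with two different valences are not treated here.

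Call a real number $\lambda>1$ \emph{$q$-admissible} if $\lambda^2$ is a Perron number and
\begin{enumerate}
\item[(i)] $\lambda\le q$;
\item[(ii)] every conjugate $\mu$ of $\lambda$ satisfies $|\mu|>1$;
\item[(iii)] every nonreal conjugate $\mu$ of $\lambda$ satisfies $|\mu|<\sqrt q$;
\item[(iv)] $L_q/\lambda$ is an algebraic integer, where $L_q=\operatorname{lcm}(1,2,\ldots,q)$.
\end{enumerate}

\begin{theorem}[Radii in bounded degree]\label{thm:main}
Let $q\ge2$ and $\lambda>1$. Then $\lambda\in\cR_q$ if and only if $\lambda^k$ is $q$-admissible for some integer $k\ge1$. Moreover, in that case one may take the least $k\ge1$ for which $\lambda^{2k}$ is a Perron number.
\end{theorem}

Taking $q=2r-1$ identifies the dense set in Theorem~\ref{thm:LWY}.

\begin{corollary}[Growth rates in a fixed free group]\label{cor:free}
Let $r\ge2$. A number $\lambda>1$ is the growth rate of a finitely generated subgroup of $F_r$ if and only if $\lambda^k$ is $(2r-1)$-admissible for some integer $k\ge1$. Given $r$ and a real algebraic number $\lambda$, this property is decidable.
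\end{corollary}

Necessity is the easy direction, and the bounds (i)--(iii) are known in non-strict form from Kotani and Sunada~\cite{KS}. For sufficiency, we regard a vertex together with the entries of a Perron vector around it as a tile, and we look for a finite collection of tiles whose half-edges match. Gluing by counting half-edges is a standard device from the theory of graph covers~\cite{Leighton,BK}. Some half-edges can be closed off by a tree recursion, a non-backtracking analogue of the one used by Salez~\cite{Salez}. We show that the values of this recursion are dense in a product of local fields. This lets us trade eight unmatched half-edges for four, within a fixed finite set of types. A linear system then produces an exact matching.

Section~\ref{sec:density} contains the density theorem. Theorem~\ref{thm:main} and Corollary~\ref{cor:free} are proved in Section~\ref{sec:main}. Section~\ref{sec:examples} illustrates the four conditions in $F_2$.

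\section{A density theorem for a tree recursion}\label{sec:density}

Fix $q\ge2$. For real $x>1$ and $k\in\Z$, the M\"obius map $\Phi_x$ and its iterates are given by
\begin{equation}\label{eq:Phi}
\Phi_x(t)=\frac{t}{t+x(1-t)},\qquad \Phi_x^k(t)=\frac{t}{t+x^k(1-t)}.
\end{equation}
Let $\cT(x)$ be the smallest subset of $(0,1)$ with the following two properties:
\begin{itemize}
\item $j/(j+x)\in\cT(x)$ for $j=1,\ldots,q$;
\item if $t_1,\ldots,t_j\in\cT(x)$, where $1\le j\le q$, and $\sigma=t_1+\cdots+t_j<1$, then $\Phi_x(\sigma)\in\cT(x)$.
\end{itemize}
In particular $1/(1+x^k)\in\cT(x)$ for all $k\ge1$. We begin with density on the real line.

\begin{lemma}\label{lem:real}
If $1<x<q^2$, then $\cT(x)$ is dense in $[0,1]$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $C$ be the closure of $\cT(x)$. Then $0\in C$, and $\Phi_x(\sigma)\in C$ whenever $\sigma<1$ is a sum of $q$ elements of $C$. With $D(t)=1+(x-1)t$ we have
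\begin{equation}\label{eq:inverse}
\Phi_x^{-1}(t)=\frac{xt}{D(t)},\qquad
\Phi_x^{-1}(\beta)-\Phi_x^{-1}(\alpha)=\frac{x(\beta-\alpha)}{D(\alpha)D(\beta)}.
\end{equation}
There are $0<a<b$ with
$$b\in C,\qquad D(a)>x/q,\qquad D(a)D(b)<x.$$
Indeed, if $x<q$, take a small positive $b\in C$ and $a=b/2$. If $x\ge q$, take $b=q/(q+x)$. Then $D(b)=x(q+1)/(q+x)$ lies strictly between $x/q$ and $q$, since $x<q^2$. So we may choose $D(a)$ slightly larger than $x/q$.

Suppose that $[0,a]\not\subseteq C$. Among the gaps $(\alpha,\beta)$ of $C$ with $\alpha<a$, choose a longest one, of length $\eta$. Note that $\beta\le b$. Let $a'=\min(C\cap[a,1])$. The sums of $q$ elements of $C$ include the sets $ia'+(C\cap[0,a'])$ for $0\le i<q$. Hence these sums meet every open interval of length greater than $\eta$ whose left endpoint is in $[0,qa')$. By \eqref{eq:inverse}, the interval $\Phi_x^{-1}((\alpha,\beta))\subseteq(0,1)$ is of this kind. Thus $C$ meets $(\alpha,\beta)$, a contradiction.

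Now let $a_1\ge a$ be maximal with $[0,a_1]\subseteq C$. Then $C$ contains $\Phi_x([0,\min\{1,qa_1\}))$. If $a_1<1$, then $\Phi_x^{-1}(a_1)<\min\{1,qa_1\}$ by \eqref{eq:inverse}, contrary to maximality. So $a_1=1$.
\end{proof}

For the rest of this section, let $\lambda<q$ be $q$-admissible, and write
$$X=\lambda^2,\qquad K=\Q(X)\subseteq\R,\qquad \Phi=\Phi_X,\qquad \cT=\cT(X)\subseteq K.$$
Let $\Sigma$ consist of the archimedean places of $K$ and the finite places dividing $X$. We embed $K$ diagonally in
$$\A=\prod_{v\in\Sigma}K_v,\qquad \|z\|=\max_{v\in\Sigma}|z_v|_v,$$
using the usual modulus at archimedean places. Rational maps over $K$ act coordinatewise. The place given by the inclusion $K\subseteq\R$ is called $v_0$, and inequalities between elements of $K$ always refer to $v_0$.

Define $o,\theta\in\A$ by
$$(o_v,\theta_v)=\begin{cases}(0,X^{-1}),&v\text{ archimedean},\\ (1,X),&v\text{ finite}.\end{cases}$$
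Condition (ii) gives $\|\theta\|<1$. At each place, $o_v$ is the attracting fixed point of $\Phi$ and $1-o_v$ is the repelling one. The elements $c_k=1/(1+X^k)$ of $\cT$ satisfy
\begin{equation}\label{eq:ck}
\theta^{-k}(c_k-o)\longrightarrow\gamma:=1-2o\qquad(k\to\infty),
\end{equation}
and $\gamma$ is invertible in $\A$.

The next lemma treats one place at a time. It is where (iii) and (iv) are used.

\begin{lemma}\label{lem:local}
Let $v\in\Sigma\setminus\{v_0\}$. Every point of $\mathbb P^1(K_v)$ is the limit at $v$ of a sequence in $\cT$ that tends to $0$ at $v_0$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $S_v$ be the set of such limits. It is closed and contains $o_v$. It also contains $\Phi(y_1+\cdots+y_j)$ whenever $1\le j\le q$ and $y_1,\ldots,y_j\in S_v$, with at most one $y_i$ infinite. If $v$ is archimedean, let $\xi$ be the image of $X$ in $K_v$. Then $1<|\xi|<X$.

\smallskip
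\noindent\emph{Case 1: $v$ is real and $\xi>0$.}
For $0<\sigma<1$, the value $\Phi_x(\sigma)$ increases with $\sigma$ and strictly decreases with $x$. By induction, every element of $\cT(\xi)$ is therefore the image $t_v$ of some $t\in\cT$ with $t<t_v$. Fix one such $t$ and put $\delta=t_v-t$.

Let $y\in\R\setminus\{0\}$. Then $\Phi_\xi^{-k}(y)\to1$. By Lemma~\ref{lem:real}, for large $k$ there are $u_k\in\cT$ with $u_k<(u_k)_v$ such that
$$(t+u_k)_v\to1,\qquad \Phi_\xi^k\bigl((t+u_k)_v\bigr)\to y.$$
Eventually $t+u_k<1-\delta/2$. Hence $\Phi^k(t+u_k)$ lies in $\cT$ and tends to $0$ at $v_0$. Thus $y\in S_v$.

\smallskip
\noindent\emph{Case 2: $v$ is archimedean and $\xi\notin(0,\infty)$.}
Here $\xi$ is the square of a nonreal conjugate of $\lambda$, so $|\xi|<q$. Let $Z$ be the set of $z\in K_v$ for which there are $u_j\in\cT$ with $u_j\to0$ at $v_0$ and $\xi^j(u_j)_v\to z$. We have $1\in Z$ by \eqref{eq:ck}. Shifting the index shows that $\xi Z=Z$, and the sequence $\Phi(u_j+u_j')$ then shows that $Z$ is closed under addition.

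There are arbitrarily large $j$ with $(\xi/|\xi|)^j$ as close to $1$ as we wish. So the positive integer multiples of the numbers $\xi^{-j}$ approximate every positive real number. The closure of $Z$ is thus a convex cone containing all powers of $\xi$. Since $\xi\notin(0,\infty)$, this cone is $K_v$.

Choose integers $1\le m\le n$ with $|\xi|^n<q^m<X^n$. Let $\Psi$ be the map obtained by applying $t\mapsto\Phi(qt)$ exactly $m$ times and then $\Phi$ exactly $n-m$ times. It has the form
$$\Psi(t)=\frac{\omega t}{1+\beta t},\qquad \omega=\frac{q^m}{X^n},\quad\beta\in K.$$
As $\omega<1$, all sufficiently small $t\in\cT$ satisfy $\Psi(t)\in\cT$ and $\Psi(t)\le t$. At $v$, on the other hand, $|\omega|_v>1$. Choose $j_k$ with $1\le|\omega^k\xi^{-j_k}|_v\le|\xi|$, and pass to a subsequence along which $\omega^k\xi^{-j_k}$ tends to some $\zeta\ne0$. For $z\in Z$ and a corresponding sequence $(u_j)$, we get at $v$
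$$\Psi^k(u_{j_k})=\frac{\omega^ku_{j_k}}{1+\beta(\omega^k-1)u_{j_k}/(\omega-1)}
\longrightarrow\frac{\zeta z}{1+\beta\zeta z/(\omega-1)}.$$
So $S_v$ contains a M\"obius image of the dense set $Z$.

\smallskip
\noindent\emph{Case 3: $v$ lies above a prime $p$.}
Let $m$ be the largest power of $p$ not exceeding $q$. Condition (iv) gives $|m|_v^2\le|X|_v<1$, and in particular $m\ge2$. Suppose that $1+z\in S_v$ and $|z|_v^2\le|X|_v$. Since $1\in S_v$, the map
$$f_z(y)=\Phi(m-1+z+y)$$
sends $S_v$ into itself. With $R=m-1+z$, it is represented by
$$M=\begin{pmatrix}1&R\\1-X&X+(1-X)R\end{pmatrix},\qquad
\det M=X,\quad \operatorname{tr}M=m+(2-m)X+(1-X)z.$$
Thus $|\operatorname{tr}M|_v^2\le|X|_v$, and $M^2/X$ has determinant $1$ and integral trace. By the Cayley--Hamilton theorem it generates a relatively compact subgroup of $\mathrm{SL}_2(K_v)$. Hence $f_z^{-1}$ is a limit of positive powers of $f_z$, and $f_z(S_v)=S_v$. It follows that $S_v$ is invariant under $f_0^{-1}\circ f_z$, which is translation by $z$.

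For all large $k$ this applies to
$$z_k=\Phi^k(1+1)-1=\frac{X^k}{2-X^k}.$$
We have $X^{-k}z_{k+i}\to X^i/2$ for each $i$, and $K_v=\Q_p(X)$. So these $z_k$ span $K_v$ over $\Q_p$, and the closed additive group they generate is open. Also
$$0=f_0^{-1}\bigl(\Phi(m-1)\bigr)\in S_v.$$
Therefore $S_v$ contains a neighbourhood of $0$. Every $y\ne1$ satisfies $\Phi^{-k}(y)\to0$, and hence lies in $S_v$.
\end{proof}

To combine the places we need an open set to start from. Let $S$ be the closure of $\cT$ in $\A$. By continuity, for $k\ge1$,
\begin{equation}\label{eq:closed}
y,y'\in S\ \text{ and }\ (y+y')_{v_0}<1\quad\Longrightarrow\quad \Phi^k(y+y')\in S,
\end{equation}
provided that no coordinate is a pole. The following proof uses the usual covering argument for systems of contractions; compare~\cite{Hutchinson}.

\begin{lemma}\label{lem:interior}
The set $S$ contains a nonempty open subset of $\A$ on which the $v_0$-coordinate is less than $1/4$.
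\end{lemma}

\begin{proof}[\bf Proof]
We first check that $\Z[\theta,\theta^{-1}]$ is dense in $\A$. Let $n=[K:\Q]$. The elements $\theta^m,\ldots,\theta^{m+n-1}$ project to a basis of $K\otimes\R$ and tend to $0$ as $m\to\infty$. Their integer combinations are uniformly small at the finite places. So the closure of the ring contains $(K\otimes\R)\times\{0\}$. The projection of the ring to the finite places is $\Z[X,X^{-1}]$. This contains $X^{-k}N\mathcal O_K$ for a fixed integer $N\ge1$ and all $k$, and is therefore dense by the Chinese remainder theorem.

Let $W$ be a closed ball about $o$ whose radius is less than $1/4$ and less than every $|2|_v$. Then $W+W$ avoids the repelling fixed point in each coordinate. By \eqref{eq:Phi}, we can fix $k$ so large that
$$E(y,y')=\Phi^k(y+y')$$
maps $W\times W$ into the interior of $W$ and is $\frac12$-Lipschitz in each variable. By \eqref{eq:closed}, the set $S\cap W$ is closed under $E$. It contains $o$. Choose $R$ with $\|1/(\Phi^k)'(y)\|\le R$ for all $y\in W+W$.

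Let $\mathbb B$ be the closed unit ball of $\A$. Choose a finite set $\mathcal D\subseteq\Z[\theta,\theta^{-1}]$ such that every point of $\mathbb B$ is within $1/(2R)$ of $\mathcal D$. Then choose $d_0$ and $\ell\ge1$ such that, for each $d\in\mathcal D$,
$$d+d_0=\sum_i\theta^{e_i(d)}$$
is a sum of at most $2^\ell$ powers of $\theta$, repetitions allowed. Let $F:W^{2^\ell}\to W$ be obtained by composing $E$ along a complete binary tree of depth $\ell$. For large $m$, define
$$f_{d,m}(y)=E\bigl(y,F(c_{m+e_1(d)},c_{m+e_2(d)},\ldots,o,\ldots,o)\bigr),$$
where the unused arguments are set to $o$. This is a $\frac12$-Lipschitz map of $W$ that sends $S\cap W$ into itself.

Let $u$ be the fixed point of $y\mapsto E(y,F(o,\ldots,o))$. It is interior to $W$. Consider the partial derivatives of $E(y,F(y_1,\ldots,y_{2^\ell}))$ at $(u,o,\ldots,o)$. The derivative $\alpha$ in $y$ satisfies $\|\alpha\|\le\frac12$ and $\|\alpha^{-1}\|\le R$. By symmetry, the derivatives in the $y_i$ have a common value $\kappa$. It is invertible, being a product of derivatives of M\"obius maps. Put
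$$w=(1-\alpha)^{-1}d_0,\qquad A_m(z)=u+\kappa\gamma\theta^m(w+z).$$
Taylor expansion in each coordinate, together with \eqref{eq:ck}, gives
$$A_m^{-1}\circ f_{d,m}\circ A_m(z)\longrightarrow\alpha(w+z)+d+d_0-w=\alpha z+d\qquad(m\to\infty).$$
These maps are M\"obius in each coordinate, so their inverses converge to $z\mapsto\alpha^{-1}(z-d)$ uniformly on $\mathbb B$. For every $z\in\mathbb B$, some $d\in\mathcal D$ has $\|\alpha^{-1}(z-d)\|\le\frac12$. Hence, for large $m$, the set $U=A_m(\mathbb B)\subseteq W$ satisfies
$$U\subseteq\bigcup_{d\in\mathcal D}f_{d,m}(U).$$
Consequently $\sup_{y\in U}\operatorname{dist}(y,S\cap W)$ is at most half of itself. Thus $U\subseteq S$, and the interior of $U$ is the required set.
\end{proof}

\begin{lemma}\label{lem:density}
The set $\cT$ is dense in $[0,1]\times\prod_{v\ne v_0}K_v$.
\end{lemma}

\begin{proof}[\bf Proof]
A \emph{box} is a product $U=\prod_vU_v\subseteq S$ of nonempty open sets with $\sup U_{v_0}<1$. Its \emph{height} is $\sup U_{v_0}$. It is \emph{full at $v$} if $U_v$ is dense in $K_v$. When applying $\Phi^k$ to a product of sets, we discard the pole in each coordinate.

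If the heights of two boxes $U,U'$ sum to less than $1$, then $\Phi^k(U+U')$ is a box by \eqref{eq:closed}. It is full wherever $U$ or $U'$ is full, and its height tends to $0$ as $k\to\infty$. The same holds for $\Phi^k(t+U)$, when $t\in\cT$ and the height of $U$ is less than $1-t$.

Lemma~\ref{lem:interior} gives a box $U$ of height at most $1/4$. Fix $v\ne v_0$. By Lemma~\ref{lem:local}, there is $t\in\cT$ with $t<1/2$ such that $t+U_v$ contains the repelling point $1-o_v$. For large $k$, the box $V=\Phi^k(t+U)$ has height less than $1/2$, and $V_v$ contains all $y$ with $|y|_v\ge2$. Then $V_v+V_v=K_v$. So there are boxes of arbitrarily small height that are full at $v$.

Combining these boxes one at a time, we obtain boxes $V$ of arbitrarily small height that are full at every $v\ne v_0$. For $t\in\cT$, the boxes $\Phi(t+V)$ now show that the closed set $S$ contains $\{\Phi(t)\}\times\prod_{v\ne v_0}K_v$. These values $\Phi(t)$ are dense in $[0,1]$ by Lemma~\ref{lem:real}.
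\end{proof}

\section{The characterization of the spectral radii}\label{sec:main}

We use two standard facts. If a core $G$ is not a cycle, then $B(G)$ is irreducible and $\rho(G)>1$; see~\cite{KS}. Replacing every edge by a path of length $k$ replaces $\rho(G)$ by $\rho(G)^{1/k}$. We first record the necessary conditions.

\begin{lemma}\label{lem:necessary}
Every $\lambda\in\cR_q$ with $\lambda>1$ satisfies \textup{(i)--(iv)}.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\lambda=\rho(G)$ and $B=B(G)$. The row sums of $B$ are at most $q$, which gives (i). Up to a permutation of its rows, $B$ is block diagonal, with a block $J-I$ of order $d$ for each vertex of degree $d$. Here $J$ is the all-one matrix. Since $(J-I)^{-1}=J/(d-1)-I$, the matrix $L_qB^{-1}$ is integral, and (iv) follows.

All singular values of $B$ are at least $1$, so every conjugate $\mu$ of $\lambda$ has $|\mu|\ge1$. If $|\mu|=1$, then $1/\mu=\bar\mu$ is a conjugate of $\mu$. Then $1/\lambda$ is a conjugate of $\lambda$, which is impossible. This proves (ii).

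Let $f$ be a positive eigenvector of $B$ with entries in $\Q(\lambda)$, and let $g(u)>0$ be the sum of $f$ over the arcs entering $u$. For an arc $e$ from $w$ to $u$, we have $g(w)=\lambda f(e)+f(\bar e)$ and $g(u)=f(e)+\lambda f(\bar e)$. Solving for $f(e)$ and summing gives the Ihara--Bass equation~\cite{Bass}
$$\lambda(Ag)(u)=(\lambda^2+d(u)-1)g(u),$$
where $A$ is the adjacency matrix. Apply an embedding that takes $\lambda$ to a nonreal $\mu$. The image $\tilde g$ of $g$ vanishes nowhere. Taking the Hermitian product with $\tilde g$ gives a real quadratic equation with roots $\mu$ and $\bar\mu$, whence
$$|\mu|^2=\frac{\sum_u(d(u)-1)|\tilde g(u)|^2}{\sum_u|\tilde g(u)|^2}\le q.$$
Equality would make $G$ regular and $\lambda$ rational. This proves (iii).
\end{proof}

In the next two lemmas, $\lambda<q$ is $q$-admissible and the notation of Section~\ref{sec:density} is in force. For $x\in\{\lambda,X\}$, an \emph{$x$-star} is a list $(a_1,b_1),\ldots,(a_d,b_d)$ of pairs of positive real numbers, with $2\le d\le q+1$, such that
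\begin{equation}\label{eq:star}
xb_i=\sum_{j\ne i}a_j\qquad(1\le i\le d).
\end{equation}
One should think of $a_i$ and $b_i$ as the entries of a Perron vector on the two arcs of the $i$th edge at a vertex, entering and leaving respectively. The \emph{reverse} of $s=(a,b)$ is $\bar s=(b,a)$. A finite family of stars is \emph{balanced} if each pair occurs in it as often as its reverse. A positive pair $(a,b)$ is \emph{terminal} if $a/(a+Xb)\in\cT$.

\begin{lemma}\label{lem:glue}
Suppose that a nonempty finite family of $X$-stars becomes balanced when some terminal pairs are deleted. Then $\lambda\in\cR_q$.
\end{lemma}

\begin{proof}[\bf Proof]
Consider the rational vector space generated by symbols $[a,b]$, with $a,b>0$, subject to $[a,b]=-[b,a]$. Associate with each $\lambda$-star the vector $\sum_i[a_i,b_i]$. Let $\mathcal C$ be the set of nonempty combinations of these vectors with positive rational coefficients.

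It is enough to prove that $0\in\mathcal C$. Indeed, clearing denominators then gives a nonempty balanced family of $\lambda$-stars. Take two copies of it, regard stars as vertices and pairs as half-edges, and match each half-edge with another one carrying the reverse pair. Give the arc entering a vertex along $(a,b)$ the value $a$. By \eqref{eq:star} this is a positive eigenvector of the non-backtracking matrix with eigenvalue $\lambda$. Every component is thus a core of spectral radius $\lambda$ and maximum degree at most $q+1$.

We claim that
\begin{equation}\label{eq:cap}
[(1-t)g/\lambda,\ tg]\in\mathcal C\qquad\text{for all }t\in\cT\text{ and }g>0.
\end{equation}
If $t=j/(j+X)$, then $j+1$ copies of this pair form a $\lambda$-star. Suppose that $t=\Phi(\sigma)$, where $\sigma=t_1+\cdots+t_j<1$ and each $t_i$ satisfies \eqref{eq:cap}. For $g'>0$, the pairs
$$\bigl(t_ig',(1-t_i)g'/\lambda\bigr)\quad(1\le i\le j),\qquad \bigl((1-\sigma)g',\sigma g'/\lambda\bigr)$$
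form a $\lambda$-star. The first $j$ pairs can be cancelled using \eqref{eq:cap}, so $[(1-\sigma)g',\sigma g'/\lambda]\in\mathcal C$. Since $t/(1-t)=\sigma/(X(1-\sigma))$, a suitable choice of $g'$ gives \eqref{eq:cap} for $t$.

Now take two copies of the given family and replace every pair $(a,b)$ by $(a,\lambda b)$. This turns $X$-stars into $\lambda$-stars. Two matched pairs $(a,b)$ and $(b,a)$ contribute $[a,\lambda b]+[b,\lambda a]$, which is cancelled by the $\lambda$-star $(\lambda b,a),(\lambda a,b)$. A deleted terminal pair contributes $[tg,(1-t)g/\lambda]$ with $g=a+Xb$ and $t=a/g$, which is cancelled by \eqref{eq:cap}. Hence $0\in\mathcal C$.
\end{proof}

The following lemma converts density into an exact statement.

\begin{lemma}\label{lem:trade}
There is a nonempty finite set $P$ of positive pairs, closed under reversal, with the following property. For every $s\in P$, some finite family of $X$-stars becomes balanced after deleting eight copies of $s$, four further pairs from $P$, and one terminal pair.
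\end{lemma}

\begin{proof}[\bf Proof]
\emph{Step 1: a tree.}
Take a complete binary tree with eight leaves, called \emph{inputs}. Subdivide its edges, using the same number of new vertices for all edges at the same level. Attach a path $u_1u_2u_3$ by joining the root to $u_1$. For $i=1,2$, attach to $u_i$ an \emph{arm}: a path of $\ell_i$ vertices of degree $2$, followed by a vertex of degree $3$ adjacent to two leaves. These four leaves are the \emph{outputs}. Call the tree $T$. Its lengths will be chosen in Step~2.

For $g:V(T)\to\A$ and adjacent vertices $u,w$, define $p(u,w)=(a,b)\in\A^2$ by
$$g(u)=a+Xb,\qquad g(w)=Xa+b.$$
Then $p(w,u)$ is the reverse of $p(u,w)$. The \emph{pair of a leaf} $w$ is $p(u,w)$, where $u$ is its neighbour. We call $g$ a \emph{solution} if
\begin{equation}\label{eq:vertex}
X\sum_{w\sim u}g(w)=(X^2+d(u)-1)g(u)
\end{equation}
at every non-leaf vertex $u$. Equivalently, the pairs $p(u,w)$, $w\sim u$, satisfy \eqref{eq:star} with $x=X$.

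Solutions propagate as follows. Let $p(u,u')=(a,b)$. If $u$ has one other neighbour $w$, then
\begin{equation}\label{eq:two}
p(w,u)=(a/X,\ Xb).
\end{equation}
If $u$ has two other neighbours $w,w'$, then
\begin{equation}\label{eq:three}
p(w,u)=\Bigl(\frac{a+h}{X},\ Xb-h\Bigr),\qquad p(w',u)=\Bigl(\frac{a+Xb-h}{X},\ h\Bigr),
\end{equation}
where $h\in\A$ is arbitrary.

\smallskip
\noindent\emph{Step 2: solutions over $\A$.}
Call a pair in $\A^2$ positive if both of its $v_0$-coordinates are positive. Let $\Omega\subseteq\A^2$ be the compact set of pairs whose entries lie in $[1/(2X),2]$ at $v_0$ and in the closed unit ball at every other place. We choose the lengths in $T$ so that the following holds.
\begin{quote}
$(*)$ For each $s\in\Omega$ there is a solution in which all pairs are positive, the eight input pairs equal $s$, and the four output pairs lie in the interior of $\Omega$.
\end{quote}

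Start at the inputs and move towards the root. Two equal pairs $(a,b)$ meeting at a vertex produce $(2a/X,Xb-a)$, by \eqref{eq:three} with $h=a$. By \eqref{eq:two} and compactness, a long enough subdivision before each meeting ensures that $Xb>a$ at $v_0$ for all $s\in\Omega$. We thus reach $u_1$ with a pair $(a,b)$ ranging over a compact set of positive pairs.

At $u_1$ apply \eqref{eq:three} with $w=u_2$ and
$$h_v=\begin{cases}2X^{-\ell_1-1},&v=v_0,\\ 0,&v\ne v_0\text{ archimedean},\\ (a+Xb)_v,&v\text{ finite}.\end{cases}$$
Let $e\in\A$ be $1$ at $v_0$ and $0$ elsewhere. As $\ell_1\to\infty$, the pair reaching the end of the arm satisfies, uniformly in $s$,
$$(a',b')=\bigl(X^{-\ell_1-1}(a+Xb-h),\ X^{\ell_1}h\bigr)\longrightarrow(0,2e/X).$$
At the end of the arm use \eqref{eq:three} with parameter $Xb'/2$. Both output pairs then tend to $(e,e/X)$, an interior point of $\Omega$. For large $\ell_1$ they lie in the interior, all pairs along the arm are positive, and $p(u_2,u_1)$ ranges over a compact set of positive pairs. Fix such an $\ell_1$ and repeat the argument at $u_2$, with $w=u_3$. This proves $(*)$.

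\smallskip
\noindent\emph{Step 3: solutions over $K$.}
Fix an output $w_i$ on each arm. Solving \eqref{eq:vertex} successively shows that a solution whose input pairs all equal $s=(a,b)$ is uniquely determined by $s$ and
$$z=\bigl(g(u_2),g(u_3),g(w_1),g(w_2)\bigr)\in\A^4,$$
and that $z$ is arbitrary. Only divisions by $X$ occur. So every value of $g$ is a $\Z[X,X^{-1}]$-linear combination of $a+Xb$, $Xa+b$ and the entries of $z$.

Let $\mathcal U$ be the open set of $(s,z)\in\A^2\times\A^4$ for which all pairs are positive and the output pairs are interior to $\Omega$. Given $s\in\Omega$, choose $z$ with $(s,z)\in\mathcal U$ by $(*)$. After a small perturbation, $z_1$ is invertible. Define $t\in\A$ by
\begin{equation}\label{eq:terminal}
Xz_2=\bigl(1+(X^2-1)t\bigr)z_1.
\end{equation}
If $p(u_2,u_3)=(a'',b'')$, then $t=a''/(a''+Xb'')$, so $0<t_{v_0}<1$. By Lemma~\ref{lem:density} we may perturb $t$ into $\cT$, and by weak approximation we may perturb $z_1,z_3,z_4$ into $K$. Redefining $z_2$ by \eqref{eq:terminal}, we obtain $z\in K^4$ such that $(s,z)\in\mathcal U$ and $p(u_2,u_3)$ is terminal.

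This last pair depends only on $z$, so the same $z$ works on a neighbourhood of $s$. By compactness, finitely many vectors $z\in K^4$ serve all $s\in\Omega$. Let $\Gamma\subseteq K$ be the $\Z[X,X^{-1}]$-module generated by $1$ and their entries, and put
$$P=\{(a,b)\in\Omega\cap K^2:\ a+Xb\in\Gamma,\ Xa+b\in\Gamma\}.$$
This set contains $(1,1)$ and is closed under reversal. Since $\Gamma$ is finitely generated, a subset of $\Gamma$ that is bounded at the places dividing $X$ lies in a fractional ideal. If it is also bounded at the archimedean places, it is finite. Hence $P$ is finite.

For $s\in P$, take the solution given by a suitable $z$ from our finite list. All its values lie in $\Gamma$, so its four output pairs lie in $P$. The non-leaf vertices of $T$ give $X$-stars, and each edge between two of them gives a pair and its reverse. What remains are the eight input pairs, the four output pairs and the terminal pair $p(u_2,u_3)$.
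\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For sufficiency, subdivision reduces us to the case where $\lambda$ itself is $q$-admissible. The value $\lambda=q$ is attained by regular graphs, so assume that $\lambda<q$. Take $P$ and families $\mathcal F_s$, $s\in P$, from Lemma~\ref{lem:trade}. Let $N_{s,s'}$ be the number of the four further pairs of $\mathcal F_{s'}$ that equal $\bar s$. Every column of $N$ sums to $4$. Therefore
$$y=(8I-N)^{-1}\mathbf 1=\sum_{j\ge0}8^{-j-1}N^j\mathbf 1$$
is a positive rational vector, where $\mathbf 1$ is the all-one vector. Give $\mathcal F_s$ the weight $y_s$. Apart from the balanced parts and the designated terminal pairs, the total weight of a pair $s\in P$ is
$$8y_s+(Ny)_{\bar s}=1+(Ny)_s+(Ny)_{\bar s}.$$
This is unchanged when $s$ is replaced by $\bar s$. After clearing denominators, Lemma~\ref{lem:glue} gives $\lambda\in\cR_q$.

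For necessity, let $\lambda=\rho(G)>1$ for a core $G$ of maximum degree at most $q+1$. The vertices of degree at least $3$ cut $G$ into paths, possibly closed. Let $m$ be the greatest common divisor of their lengths, and let $\pi$ be the period of $B(G)$. Label the arcs by $\Z/\pi\Z$ so that labels increase by $1$ along non-backtracking walks. At a vertex of degree at least $3$, any two entering arcs have a common successor, so they have the same label. Traversing one of the paths in both directions shows that $\pi$ divides twice its length. Thus $\pi\mid2m$.

Every conjugate $\mu$ of $\lambda$ has $|\mu|\le\lambda$. So $\lambda^{2k}$ is a Perron number exactly when $(\mu/\lambda)^{2k}=1$ for all conjugates with $|\mu|=\lambda$. By the Perron--Frobenius theorem this holds for $k=m$. The least such $k$ therefore divides $m$. For this $k$, the graph $G$ arises from a core $G'$ by replacing every edge with a path of length $k$. Hence $\lambda^k=\rho(G')\in\cR_q$, and $\lambda^k$ is $q$-admissible by Lemma~\ref{lem:necessary}.
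\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:free}]
Up to conjugacy, the nontrivial finitely generated subgroups of $F_r$ are the fundamental groups of cores immersed in the bouquet of $r$ circles~\cite{Stallings}. Elements of length $n$ correspond to non-backtracking walks of length $n$ from the base vertex to itself, so the growth rate is the non-backtracking spectral radius of the core. Such a core has maximum degree at most $2r$. Conversely, a core of maximum degree at most $2r$ is a subgraph of a $2r$-regular graph, which covers the bouquet by Petersen's $2$-factor theorem. The first assertion now follows from Theorem~\ref{thm:main}.

To decide the property, check that $\lambda$ is an algebraic integer, that no conjugate has larger modulus, and that $\mu/\lambda$ is a root of unity for every conjugate $\mu$ of the same modulus. If any check fails, no power of $\lambda$ is a Perron number. Otherwise the orders of these roots of unity determine the least $k$ in Theorem~\ref{thm:main}, and (i)--(iv) can be tested on the minimal polynomial of $\lambda^k$.
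\end{proof}

\section{A comparison of the four conditions}\label{sec:examples}

For $F_2$ we have $q=3$ and $L_q=6$. For $F_3$ we have $q=5$ and $L_q=60$. The first example shows that none of (i)--(iv) can be dropped, and the second carries out the classification in degree two.

\begin{example}[Independence of the conditions]
Let $\alpha\approx2.472$ be the real root of $x^3-x^2-9$. Each of the numbers
$$6,\qquad \frac{1+\sqrt5}{2},\qquad \alpha,\qquad \frac{1+\sqrt{17}}{2}$$
is a Perron number. For $q=3$ they violate (i), (ii), (iii) and (iv) respectively, and each satisfies the other three conditions. For instance, $6/\alpha$ is a root of $x^3+4x-24$, while the nonreal conjugates of $\alpha$ have squared modulus $9/\alpha\approx3.64$. For $\lambda=(1+\sqrt{17})/2$, the trace of $6/\lambda$ is $-3/2$. The last two numbers are $5$-admissible. So they are growth rates of finitely generated subgroups of $F_3$, but not of $F_2$.
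\end{example}

\begin{example}[Quadratic growth rates in $F_2$]
The quadratic irrationals in $\cR_3$ are exactly
$$\sqrt2,\qquad\sqrt3,\qquad\sqrt6,\qquad\frac{1+\sqrt{13}}2.$$
To see this, let $\lambda\in\cR_3$ have minimal polynomial $f(x)=x^2-sx+n$ and conjugate $\mu$. Then $1<|\mu|\le\lambda<3$, so $0\le s\le5$ and $f(3)>0$. Condition (iv) says that $n\mid36$ and $n\mid6s$.

If $s=0$, we get the first three numbers. If $\mu>1$, then $f(1)>0$ and $s^2>4n$ force $s=5$ and $n\le6$, which contradicts $f(3)>0$. If $s\ge1$ and $\mu<-1$, then $3s-9<n<-s-1$. Thus $s=1$, and $n\mid6$ gives $n=-3$. All four numbers are $3$-admissible, so they occur by Theorem~\ref{thm:main}.
\end{example}

\end{document}
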